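\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
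\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}

\title{Serre's uniformity question for abelian varieties and Frobenius tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a number field of degree $d$. In this setting, Serre's uniformity question asks whether the index of the $\ell$-adic Galois image in the integral points of its Zariski closure is bounded in terms of $g$ and $d$. Using the recently announced proof of the Bombieri--Lang conjecture, we bound this index, for every $A$, in terms of $g$, $d$ and the norm of one auxiliary prime whose Frobenius torus is maximal. The bound is polynomial in that norm and does not involve the height of $A$. Uniformity therefore holds, in every dimension, among the abelian varieties with a prescribed reduction of this kind. For varieties with real or quaternionic multiplication no auxiliary prime is needed. We also deduce that the index is always bounded by a power of the logarithm of the conductor and of the discriminant of the base field.
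\end{abstract}

\tableofcontents

\section{Introduction}

Serre's Open Image Theorem \cite{Ser72} says that the mod-$\ell$ representation of a non-CM elliptic curve over a number field is surjective for all large $\ell$. Serre asked whether the meaning of ``large'' can be made independent of the curve. Over $\Q$, the work of Serre \cite{Ser81}, Mazur \cite{Maz78} and Bilu--Parent--Rebolledo \cite{BPR13} left open only the subgroups of the normaliser of a non-split Cartan. Building on results of Zywina and of Le Fourn--Lemos \cite{LFL21}, Furio and Lombardo \cite{FL23} then excluded all proper subgroups of this normaliser for $\ell>37$.

The situation changed in December 2026. The preprint \cite{SU26} shows that the weak Bombieri--Lang conjecture implies a positive answer for elliptic curves, and a proof of the Bombieri--Lang conjecture appeared in \cite{Ope26}. In this article we study the same question in arbitrary dimension.

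Let $A$ be an abelian variety of dimension $g$ over a number field $K$. We write $\Gamma_\ell$ for the image of $\Gal(\overline K/K)$ in $\GL(T_\ell A)$ and $G_\ell$ for its Zariski closure over $\Q_\ell$. We set
\[
G_\ell(\Z_\ell):=G_\ell(\Q_\ell)\cap \GL(T_\ell A),\qquad I_\ell(A):=[G_\ell(\Z_\ell):\Gamma_\ell].
\]
This index is finite by a theorem of Bogomolov \cite{Bog80}. For fixed $A$ it is bounded independently of $\ell$, see \cite{Ser00,Win02,Zyw19}.

\begin{question}\label{question}
Is $I_\ell(A)$ bounded in terms of $g$ and $[K:\Q]$ only?
\end{question}

Cadoret and Tamagawa \cite{CT12} proved a uniform open image theorem for fixed $\ell$ in one-parameter families. Bounds valid for varying $\ell$ rest on the isogeny estimates of Masser and W\"ustholz \cite{MW95}, and so depend on the Faltings height $h(A)$; see \cite{Lom16} for abelian surfaces and varieties of $\GL_2$-type. To state the most general result of this kind we need a definition.

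\begin{definition}
For a prime $\q$ of good reduction, let $r(\q)$ be the rank of the multiplicative group generated by the eigenvalues of Frobenius at $\q$. This is the dimension of the Frobenius torus. We call $\q$ \emph{generic} if $r(\q)$ equals the rank of $G_\ell$.
\end{definition}

Serre showed that the rank of $G_\ell$ does not depend on $\ell$, that it is an upper bound for $r(\q)$, and that every $A$ has a set of generic primes of positive density \cite[no.~133]{Ser00}.

\begin{theorem}[Zywina \cite{Zyw19}]\label{zywina}
Suppose that the groups $G_\ell$ are connected. Let $\q$ be a generic prime whose Frobenius eigenvalues generate a torsion-free group. There are constants $c_1,c_2,c_3$, depending only on $g$, such that $I_\ell(A)\le c_1$ for all $\ell\ge c_2\max\{[K:\Q],h(A),\Nm\q\}^{c_3}$.
\end{theorem}

Our main result removes the height from this statement and also covers the small primes. In all the theorems below, $c$ depends only on $g$, and $C$ depends only on $g$ and $d$.

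\begin{theorem}\label{main}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree at most $d$, and let $\q$ be a generic prime. There is a positive integer $D\le C\cdot\Nm\q^{\,c}$ such that
\[
I_\ell(A)\le C\cdot \ell^{\,c\,v_\ell(D)}\qquad\text{for every prime }\ell\nmid \Nm\q .
\]
\end{theorem}

We assume nothing about the endomorphisms or the bad reduction of $A$, and we do not assume the Mumford--Tate conjecture. When $A$ has no extra endomorphisms, we obtain a statement in the shape of Serre's original question.

\begin{theorem}\label{symplectic}
Let $A$ be a principally polarised abelian variety of dimension $g$ over a number field of degree at most $d$, with $\End(A_{\overline K})=\Z$.
\begin{enumerate}
\item If $r(\q)=g+1$, then $\Gamma_\ell\supseteq \Sp_{2g}(\Z_\ell)$ for every $\ell>C\cdot \Nm\q^{\,c}$.
\item If $r(\q_1)=r(\q_2)=g+1$ for two primes of different residue characteristics, then the adelic image has index at most $C\cdot(\Nm\q_1\,\Nm\q_2)^c$ in $\GSp_{2g}(\widehat\Z)$.
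\end{enumerate}
\end{theorem}

For example, fix a curve of genus $g$ over $\F_p$ whose Frobenius torus has dimension $g+1$. Then a single bound on $\ell$ works for all lifts of this curve to all number fields of degree at most $d$, provided that their Jacobians have no extra endomorphisms.

For one large class of abelian varieties we answer Question \ref{question} completely. We say that a simple abelian variety $B$ over $\overline K$ has \emph{real multiplication} if $\End(B)\otimes\Q$ is a totally real field of degree $\dim B$. We say that it has \emph{quaternionic multiplication} if $\End(B)\otimes\Q$ is a totally indefinite quaternion algebra over a totally real field of degree $\frac12\dim B$.

\begin{theorem}\label{rm}
Let $A$ be an abelian variety of dimension $g$ over a number field of degree at most $d$. If every simple factor of $A_{\overline K}$ has real or quaternionic multiplication, then $I_\ell(A)\le C$ for every prime $\ell$.
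\end{theorem}

This is a uniform version of a theorem of Ribet \cite{Rib76}. It applies to products of non-CM elliptic curves and to the abelian varieties attached to non-CM newforms of weight two. Finally, by bounding the least generic prime we obtain an estimate that holds with no hypothesis on $A$.

\begin{theorem}\label{conductor}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$ of degree at most $d$ and discriminant $d_K$. Let $N=3|d_K|\prod\Nm\mathfrak p$, where $\mathfrak p$ runs over the primes of bad reduction. Then $I_\ell(A)\le C(\log N)^c$ for every prime $\ell$. If $A$ is principally polarised and $G_\ell=\GSp_{2g}$, the same bound holds for the index of the adelic image in $\GSp_{2g}(\widehat\Z)$.
\end{theorem}

The condition $G_\ell=\GSp_{2g}$ holds whenever $\End(A_{\overline K})=\Z$ and $g$ is odd or equal to $2$ or $6$ \cite[nos.~136--137]{Ser00}.

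Two of our inputs come from recent preprints, and we state them here. The first is used for all four theorems. The second is used only for Theorem \ref{conductor}. A reader who does not wish to rely on these preprints may read our results as conditional on the two statements.

\begin{theorem}[OpenAI {\cite[Theorem C(i)]{Ope26}}]\label{BL}
Let $W$ be a geometrically integral projective variety of general type and of positive dimension over a finitely generated field $k$ of characteristic zero. Then $W(k)$ is not Zariski dense in $W$.
\end{theorem}

\begin{theorem}[Cureton, Thorner \cite{CT26}; see also \cite{Liu26}]\label{QRH}
The $L$-function of a finite-order Hecke character of a number field has no zeros with real part greater than $31/32$.
\end{theorem}

We do not settle Question \ref{question} in general, because we cannot remove $\q$ from Theorem \ref{main}. Remark \ref{obstruction} explains the difficulty. Our proof also gives no explicit values for $c$ and $C$.

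\medskip

The proof of Theorem \ref{main} has three parts.
\begin{itemize}
\item By the method of Caporaso--Harris--Mazur \cite{CHM97} and Abramovich--Voloch \cite{AV96}, Theorem \ref{BL} bounds the number of rational points on a Siegel moduli space of high level. The idea of contradicting such a bound with many isogenous principally polarised varieties is taken from \cite{SU26}, where two copies of an elliptic curve are glued along their $\ell$-torsion. We work instead at an auxiliary prime unrelated to $\ell$, and run the argument of Tate \cite{Tat66} and Zarhin \cite{Zar85} for a bounded number of steps. This bounds the discriminant of every endomorphism ring, and then that of the order $\Z_\ell[\Gamma_\ell]$ for all $\ell$ at once.
\item The image of $\Gamma_\ell$ in the abelianisation of $G_\ell$ is controlled by the inertia groups above $\ell$.
\item The central step is Theorem \ref{groups}, a statement about compact subgroups of $\GL_n(\Z_\ell)$. A connected reductive group has no proper connected reductive subgroup with the same rank and the same commutant, a fact exploited in \cite{Ser00,Win02,Zyw19}. We prove an integral form of it that is uniform in $\ell$, with a loss that is linear in the valuation of a single integer $D$. To do so we invert $D$ in an ultraproduct of rings of $\ell$-adic integers. The residue field then has characteristic zero, so that small and large primes can be treated together.
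\end{itemize}

Section \ref{sec:prelim} contains preliminaries. The three parts above occupy Sections \ref{sec:endo}, \ref{sec:local} and \ref{sec:groups}. In Section \ref{sec:least} we bound the least generic prime, and in Section \ref{sec:conclusion} we deduce the four theorems.

\section{Preliminaries}\label{sec:prelim}

Whenever an abelian variety of dimension $g$ is under discussion we put $n=2g$. We freely use the theorems of Faltings \cite{Fal83}: the representation $V_\ell A$ is semisimple, and $\End_K(A)\otimes\Z_\ell$ is the commutant of $\Gamma_\ell$ in $\End(T_\ell A)$.

Over $K(A[15])$ the variety $A$ is semistable, by Raynaud's criterion. Over this field all the groups $G_\ell$ are also connected. Indeed, a subgroup of $1+3M_n(\Z_3)$ has connected Zariski closure, and the group of components is independent of $\ell$ \cite[no.~133]{Ser00}. When $G_\ell$ is connected, all endomorphisms of $A_{\overline K}$ are defined over $K$.

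\subsection{Frobenius tori}

Let $\gamma$ be a matrix with eigenvalues $a_1,\dots,a_n$. For $m\in\Z^n$ we write $a^m=\prod a_i^{m_i}$, and for $J\ge1$ we set
\[
\delta_J(\gamma)=\prod_{\substack{m,m'\in\{0,\dots,J\}^n\\ a^m\ne a^{m'}}}\bigl(a^m-a^{m'}\bigr).
\]
The next lemma is due to Serre \cite[no.~133]{Ser00}.

\begin{lemma}\label{frobenius}
There are positive integers $M$ and $J_0$, depending only on $g$, with the following properties. Let $\q\nmid\ell$ be a prime of good reduction, and let $\gamma_\q\in\Gamma_\ell$ be the $M$-th power of a Frobenius element, with eigenvalues $a_1,\dots,a_n$.
\begin{enumerate}
\item The element $\gamma_\q$ lies in the image of $\Gal(\overline K/K(A[15]))$, and its powers are Zariski dense in a torus of dimension $r(\q)$.
\item The lattice $\{m\in\Z^n: a^m=1\}$ is generated by vectors with entries in $[-J_0,J_0]$.
\item The number $\delta_J(\gamma_\q)$ is a non-zero integer independent of $\ell$. Its absolute value is at most $\Nm\q^{\,c}$, with $c$ depending only on $g$ and $J$.
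\end{enumerate}
\end{lemma}

\begin{proof}
Frobenius is semisimple, and its eigenvalues $\pi_i$ are Weil numbers. By Kronecker's theorem, $\pi^m$ is a root of unity if and only if $\sum m_i=0$ and $\sum m_i\,w(\pi_i)/w(\Nm\q)=0$ for every valuation $w$ above the residue characteristic. The slopes $w(\pi_i)/w(\Nm\q)$ lie in $[0,1]$ and have denominators at most $n$. Hence only finitely many lattices of such $m$ occur for a given $g$, which defines $J_0$.

The roots of unity $\pi^m$ have degree at most $n!$, so their orders are bounded. Take $M$ divisible by all these orders and by $\#\GL_n(\Z/15\Z)$. The numbers $a_i=\pi_i^M$ then generate a torsion-free group of rank $r(\q)$, and (1) and (2) follow. Finally, $\delta_J(\gamma_\q)$ is a Galois-invariant algebraic integer, and $|a_i|=\Nm\q^{M/2}$ gives the bound in (3).
\end{proof}

\subsection{Logarithms}

Let $S\subseteq\GL_n$ be an algebraic group over $\Q_\ell$. We write $\s^0=\Lie S\cap M_n(\Z_\ell)$, and we denote by $S(\ell^a)$ the kernel of reduction modulo $\ell^a$ on $S(\Z_\ell)$.

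\begin{definition}
If $\ell>2n$, we call $x\in S(\Z_\ell)$ \emph{small} when it is unipotent modulo $\ell$. If $\ell\le 2n$, we call $x$ \emph{small} when $x\equiv1\pmod{\ell^2}$.
\end{definition}

For small $x$, the series $X=\log x$ converges to an element of $\s^0$, and $x=\exp X$. Moreover
\begin{equation}\label{eq:Ad}
(\Ad x-1)\,\s^0\subseteq[X,\s^0].
\end{equation}
To see this it suffices to check that $\sum_{j\ge0}(\ad X)^j/(j+1)!$ preserves $\s^0$. This is clear for $\ell\le 2n$. For $\ell>2n$ it follows from $(\ad X)^{2n-1}\equiv0\pmod\ell$ and $v_\ell((j+1)!)\le j/(2n)$.

\begin{lemma}\label{logs}
Let $\Delta\subseteq S(\Z_\ell)$ be a closed subgroup. Let $\Lambda\subseteq\s^0$ be the $\Z_\ell$-span of the logarithms of its small elements, and let $\Delta^+$ be the closed subgroup that these elements generate.
\begin{enumerate}
\item If $\Lambda\supseteq\ell^a\s^0$, then $\Delta\supseteq S(\ell^{2a+2})$. If $\Lambda=\s^0$ and $\ell$ is odd, then $\Delta\supseteq S(\ell)$.
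\item There is $e\ge1$, depending only on $n$, such that the commutator $[x^e,y^e]$ lies in $\Delta^+$ for all $x,y\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\Z_\ell$ is local, $\Lambda$ has a basis consisting of logarithms of small elements $x_j\in\Delta$. The lattice $\Lambda'=\ell^{a+2}\Lambda$ satisfies $[\Lambda',\Lambda']\subseteq\ell^2\Lambda'$. Hence $\exp\Lambda'$ is a uniform pro-$\ell$ group, topologically generated by the $x_j^{\ell^{a+2}}$ \cite[Theorem 9.8]{DDMS}. It contains $\exp(\ell^{2a+2}\s^0)=S(\ell^{2a+2})$. For the second assertion, argue in the same way with $\Lambda'=\ell\s^0$.

(2) If $\ell\le2n$, the index of $\Delta^+$ in $\Delta$ is bounded. Suppose $\ell>2n$, and let $P$ be a Sylow $\ell$-subgroup of the reduction of $\Delta$ modulo $\ell$. By the Frattini argument, the normaliser of $P$ surjects onto $\Delta/\Delta^+$. So does a complement of $P$ in this normaliser, which exists by the Schur--Zassenhaus theorem. This complement is a subgroup of $\GL_n(\F_\ell)$ of order prime to $\ell$. By Jordan's theorem it has a normal abelian subgroup of bounded index.
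\end{proof}

\section{Endomorphism rings and Galois orders}\label{sec:endo}

\subsection{Rational points on Siegel moduli spaces}

Let $\mathcal A_g(m)$ be the fine moduli scheme over $\Q$ of principally polarised abelian varieties of dimension $g$ with a full level $m$ structure. Brunebarbe \cite{Bru20} proved that for $m>12g$ every subvariety of $\mathcal A_g(m)_\C$ is of general type. The next proposition is an instance of the results of \cite{AV96}. We include a proof because $\mathcal A_g(m)$ is not proper.

\begin{proposition}\label{points}
Let $m>12g$. The cardinality of $\mathcal A_g(m)(K)$ is bounded in terms of $g$, $m$ and $[K:\Q]$.
\end{proposition}

\begin{proof}
Write $\mathcal A=\mathcal A_g(m)$. Every subvariety of a power $\mathcal A_\C^d$ is of general type. This follows by induction on $d$ from the additivity of the Kodaira dimension over a base of general type \cite{Vie82}.

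Suppose that there are number fields $K_i$ of degree $d$ with $\#\mathcal A(K_i)\ge i$. Fix a non-principal ultrafilter, and let $\Q^*$ and $K^*$ be the ultrapower of $\Q$ and the ultraproduct of the $K_i$. Then $[K^*:\Q^*]=d$, and the variety $\Res_{K^*/\Q^*}\mathcal A$, which is a form of $\mathcal A^d$, has infinitely many $\Q^*$-points. Let $Y$ be a positive-dimensional component of their Zariski closure. It is geometrically irreducible, because its rational points are dense, and it is of general type. It descends to a variety $Y_0$ over a finitely generated field $k_0\subseteq\Q^*$.

Let $s\ge1$. The set $Y(\Q^*)^s$ is dense in $Y^s$, the field $k_0$ is countable, and $\Q^*$ is $\aleph_1$-saturated. Hence $Y_0^s$ has a $\Q^*$-point that is generic over $k_0$. In other words, $k_0(Y_0^s)$ embeds in $\Q^*$. Let $Z_s$ be a variety over $\Q$ with this function field. By \L o\'s's theorem, $Z_s(\Q)$ is Zariski dense.

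On the other hand, $Z_s$ is birational to the $s$-th fibred power of a family of positive-dimensional varieties of general type. By Abramovich's fibred power theorem \cite{Abr97}, for some $s$ it dominates a positive-dimensional variety of general type over $\C$. This variety and the dominant map are defined over a finitely generated field, contradicting Theorem \ref{BL}.
\end{proof}

\subsection{Discriminants}

For an abelian variety $X$, we let $\disc\End(X)$ be the discriminant of the form $\tr(xy)$ on $\End(X_{\overline K})$, the trace being taken on a Tate module. For an order in a semisimple $\Q_\ell$-algebra, $\disc$ refers to the trace of the regular representation.

We will use the following observation twice. If $\epsilon$ is an idempotent in a ring $R$, then $\epsilon R\epsilon$ is an orthogonal direct summand of $R$ for any trace form. Hence its discriminant divides that of $R$.

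\begin{proposition}\label{coleman}
Let $X$ be an abelian variety of dimension $g$ over a number field $K$ of degree at most $d$. Then $|\disc\End(X)|$ is bounded in terms of $g$ and $d$.
\end{proposition}

\begin{proof}
The variety $(X\times X^\vee)^4$ is principally polarised \cite{Zar85}, so by the observation above we may assume that $X$ is. Fix a multiple $m>48g$ of $15$ and replace $K$ by $K(X[m])$. The degree of $K$ is still bounded, and $R=\End(X_{\overline K})$ is defined over $K$. By Proposition \ref{points}, $\mathcal A_{4g}(m)(K)$ has at most $\nu$ elements, where $\nu$ depends only on $g$ and $d$.

Let $\dagger$ be the Rosati involution and put $|x|^2=\tr(xx^\dagger)$. This is a Euclidean norm on $R$ with $|xy|\le|x||y|$. For $b>0$, let $R(b)$ be the intersection of $R$ with the $\Q$-span of its elements of norm at most $b$. Set $b_0=2g$. Given $b_j$, let $p_j$ be the least prime congruent to $1$ modulo $4$ that exceeds both $m$ and $b_j^{8g^2}$, and set
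\[
b_{j+1}=\max\{b_j^2,\ 8g\,p_j^{2\nu}\}.
\]
The rank of $R$ is at most $4g^2$, so $R(b_j)=R(b_{j+1})$ for some $j\le4g^2$. Call this lattice $R_0$, and put $p=p_j$. Since $b_{j+1}\ge b_j^2$, it is a subring of $R$, and it is stable under $\dagger$. By Hadamard's inequality, its discriminant is non-zero of absolute value at most $b_j^{8g^2}<p$. It therefore suffices to prove that $R=R_0$.

Let $T=T_pX$, and let $\mathcal C$ be the commutant of $R_0$ in $\End(T)$. As $p\nmid\disc R_0$, the ring $R_0\otimes\Z_p$ is a product of matrix algebras over unramified extensions of $\Z_p$. Consequently, the commutant of $\mathcal C$ in $\End(T/pT)$ is the image of $R_0$.

We identify $T_p(X^4)$ with $T^2\otimes\Z_p^2$. The product polarisation then corresponds to the symplectic form on $T^2$ tensored with the standard symmetric form on $\Z_p^2$. Since $p\equiv1\pmod4$, the latter has a hyperbolic basis $e_+,e_-$. Fix $x\in R$, and for $0\le k\le\nu$ define
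\[
\Lambda_k=\{(t,t')\in T^2: t'\equiv xt \bmod p^k\},\qquad L_k=(\Lambda_k\otimes e_+)\oplus(\Lambda_k^\vee\otimes e_-),
\]
where $\Lambda_k^\vee$ is the dual lattice. Each $L_k$ is self-dual and Galois-stable. It is therefore the $p$-adic Tate module of a principally polarised abelian variety over $K$, with a quasi-isogeny to $X^4$ that respects polarisations and is an isomorphism away from $p$. These varieties inherit a level $m$ structure.

We have obtained $\nu+1$ points of $\mathcal A_{4g}(m)(K)$, so two of them coincide. Thus there are $k<k'$ and $u\in M_4(R[1/p])$ with
\[
uu^\dagger=1,\qquad uL_k=L_{k'}.
\]
Both lattices lie between $p^\nu T^4$ and $p^{-\nu}T^4$, so $p^{2\nu}u\in M_4(R)$. The entries of $p^{2\nu}u$ have norm at most $\sqrt{8g}\,p^{2\nu}\le b_{j+1}$, and hence belong to $R_0$.

Let $y\in\mathcal C$ act diagonally on $T^4$, so that it commutes with $u$. Since $p^kT^2\subseteq\Lambda_k\subseteq T^2$ and $T^2\subseteq\Lambda_k^\vee\subseteq p^{-k}T^2$, the operator $p^ky$ preserves $L_k$. It therefore preserves $L_{k'}$, and so $\Lambda_{k'}$. This means that $p^k(xy-yx)\equiv0\pmod{p^{k'}}$. Hence $x$ commutes with $\mathcal C$ modulo $p$, and so agrees on $X[p]$ with an element of $R_0$. We have shown that $R=R_0+pR$. As $R/R_0$ is torsion-free, $R=R_0$.
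\end{proof}

Proposition \ref{coleman} is a form of a conjecture of Coleman, whose consequences were studied by R\'emond \cite{Rem18} and by Orr, Skorobogatov and Zarhin \cite{OSZ21}. The next deduction follows the latter paper.

\begin{corollary}\label{orders}
There is a positive integer $D_0(g,d)$ with the following property. If $A$ has dimension $g$ over a number field of degree at most $d$ and $G_\ell$ is connected, then $\disc\Z_\ell[\Gamma_\ell]$ divides $D_0(g,d)$ in $\Z_\ell$.
\end{corollary}

\begin{proof}
Let $O=\Z_\ell[\Gamma_\ell]\subseteq\End(T_\ell A)$. As a Galois module, $O\otimes\Q_\ell$ is a direct summand of $\End(V_\ell A)\cong(V_\ell A)^n$. Choose a stable lattice $L'$ in a complement. Then $O\oplus L'$ is the Tate module of an abelian variety $B$ that is $K$-isogenous to $A^n$. The projection $\epsilon$ onto $O$ lies in $R=\End(B_{\overline K})\otimes\Z_\ell$, and $\epsilon R\epsilon$ consists of the right multiplications by elements of $O$. Hence $\disc O$ divides $\disc\End(B)$. We take $D_0(g,d)$ to be the factorial of the bound in Proposition \ref{coleman} for dimension $2g^2$.
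\end{proof}

\section{Local analysis}\label{sec:local}

In this section we treat the abelian part of the Galois image. The argument is classical in spirit, and we only need to check that it is uniform.

\begin{proposition}\label{torus}
Suppose that $A$ is semistable over a number field $K$ of degree $d$ and that $G_\ell$ is connected. Let $U$ be the quotient of $G_\ell$ by its derived group, and let $U_0$ be the maximal compact subgroup of $U(\Q_\ell)$. The index of the image of $\Gamma_\ell$ in $U_0$ is bounded in terms of $g$ and $d$.
\end{proposition}

\begin{proof}
Let $\psi:\Gal(\overline K/K)\to U(\Q_\ell)$ be the induced representation. Away from $\ell$, inertia acts unipotently on $V_\ell A$, so $\psi$ is unramified. Above $\ell$, the representation $\psi$ is semistable with values in a torus, hence crystalline. By \cite[Proposition B.4]{Con11}, its restriction to $(\OO_K\otimes\Z_\ell)^\times$ via class field theory is then given by a morphism of tori
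\[
\varphi:(\Res_{K/\Q}\mathbb G_m)_{\Q_\ell}\to U .
\]
On cocharacters, $\varphi_*:\Z^d\to X_*(U)$ sends the standard basis, up to sign, to the images of the Hodge--Tate cocharacters of $V_\ell A$. The morphism $\varphi$ is surjective, because the image of $\psi$ in its cokernel is Zariski dense, and is finite by the finiteness of the class group.

Let $V_1,\dots,V_t$ be the irreducible constituents of $V_\ell A\otimes\overline\Q_\ell$. The characters $\det V_j$ generate a subgroup of finite index of $X^*(U)$, so they embed $X_*(U)$ in $\Z^t$. The Hodge--Tate weights of $V_\ell A$ are $0$ and $1$. Thus the image of $\varphi_*$ is spanned by vectors of $\Z^t$ with entries in $[-n,n]$, and its index $m$ in $X_*(U)$ is bounded in terms of $n$.

Choose $\sigma_0:X_*(U)\to\Z^d$ with $\varphi_*\sigma_0=m$. The Galois group of $\Q_\ell$ acts on both lattices through a subgroup of the symmetric group on $d$ letters. Summing the conjugates of $\sigma_0$, we obtain a morphism of $\Q_\ell$-tori $\sigma$ such that $\varphi\circ\sigma$ is the $e$-th power map, for some $e\le m\cdot d!$. Since $\sigma(U_0)$ is compact, it lies in $(\OO_K\otimes\Z_\ell)^\times$. The image of $\psi$ therefore contains all $e$-th powers in $U_0$, and these form a subgroup of index at most $e^{2\dim U}$.
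\end{proof}

\section{A uniform openness criterion}\label{sec:groups}

\begin{theorem}\label{groups}
For every $n$ there is an integer $J\ge4$ with the following property. Let $\ell$ be a prime and let $\Gamma\subseteq\GL_n(\Z_\ell)$ be a closed subgroup whose Zariski closure $G$ is connected and reductive, with derived group $S$. Let $D$ be a positive multiple of $J!$. Suppose that
\begin{itemize}
\item[\textup{(a)}] $\disc\Z_\ell[\Gamma']$ divides $D$ in $\Z_\ell$ for every open subgroup $\Gamma'\subseteq\Gamma$ of index at most $J$.
\end{itemize}
Suppose also that one of the following holds:
\begin{itemize}
\item[\textup{(b)}] the powers of some $\gamma\in\Gamma$ are Zariski dense in a maximal torus of $G$, and $\delta_J(\gamma)$ divides $D$ in $\Z_\ell$;
\item[\textup{(b$'$)}] the irreducible constituents of $\overline\Q_\ell^{\,n}$ all have dimension $2$ and have the same determinant.
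\end{itemize}
If $\ell\mid D$, then $\Gamma\supseteq S(\ell^{Jv_\ell(D)})$. If $\ell\nmid D$, then $[S(\Z_\ell):\Gamma\cap S(\Z_\ell)]\le J$.
\end{theorem}

The proof takes up this section. Suppose that the theorem fails, and for each $i\ge4$ choose a counterexample $(\ell_i,\Gamma_i,D_i)$ with $J=i$. Fix a non-principal ultrafilter. Assertions about $i$ are understood to hold on a member of the ultrafilter. We may assume that the same one of (b) and (b$'$) holds for all $i$.

Let $\Omega$ be the ultraproduct of the fields $\overline\Q_{\ell_i}$, with valuations $v=v_{\ell_i}$, and put
\[
\OO=\{(x_i)\in\Omega:\ v(x_i)\ge-\kappa\, v(D_i)\text{ for some }\kappa\in\mathbb N\text{ independent of }i\}.
\]
This is a valuation ring of the algebraically closed field $\Omega$, and $(D_i)$ is a unit in it. Since $i!$ divides $D_i$, we have $\Q\subseteq\OO$. The residue field $k$ of $\OO$ is thus algebraically closed of characteristic zero. A bar will denote reduction to $k$. For a subspace $W\subseteq M_n(\Omega)$ we write $\overline W$ for the reduction of $W\cap M_n(\OO)$, which has the same dimension as $W$.

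Over an algebraically closed field of characteristic zero, $\GL_n$ has finitely many conjugacy classes of connected semisimple subgroups. Hence the groups $S_i$ have bounded degree, and they define a connected semisimple group $S$ over $\Omega$, with Lie algebra $\s$. Let $\Gamma\subseteq\GL_n(\OO)$ be the ultraproduct of the $\Gamma_i$. Let $H\subseteq\GL_{n,k}$ be the Zariski closure of its reduction, and put $\h=\Lie H$.

\subsection{Reduction of the irreducible constituents}

\begin{lemma}\label{irreducible}
There is a $\Gamma$-stable decomposition $\OO^n=\bigoplus_jV_j^{\oplus m_j}$ in which the $V_j\otimes\Omega$ are the distinct irreducible constituents of $\Omega^n$, and the $\overline V_j$ are irreducible and pairwise non-isomorphic representations of $H^\circ$. In particular, $H^\circ$ is reductive.
\end{lemma}

\begin{proof}
Let $\Gamma^\circ\subseteq\Gamma$ be the inverse image of $H^\circ$, a subgroup of finite index. Choose a regular function on $\GL_{n,k}$ equal to $0$ on $H^\circ$ and to $1$ on the other components of $H$, and lift it to a function $f=(f_i)$ over $\OO$. Then $\Gamma^\circ$ is the ultraproduct of the open sets $\Gamma_i^\circ=\{x\in\Gamma_i:v(f_i(x))>0\}$. By \L o\'s's theorem these are subgroups of index $[\Gamma:\Gamma^\circ]$, so (a) applies to them.

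It follows that the $\OO$-span $\mathcal R$ of $\Gamma^\circ$ is a free $\OO$-algebra of finite rank whose discriminant is a unit. Since the $G_i$ are connected and reductive, $\mathcal R\otimes\Omega$ is also the span of $\Gamma$, and is a product of matrix algebras. In each simple module, choose an $\mathcal R$-stable free $\OO$-lattice $V_j$. Then $\mathcal R\subseteq\prod_j\End(V_j)$, and equality holds because the discriminant of $\mathcal R$ is a unit. For the same reason $\mathcal R$ equals the $\OO$-span of $\Gamma$. All the assertions follow.
\end{proof}

\subsection{The derived algebra of $\h$}

\begin{proposition}\label{derived}
We have $[\h,\h]=\overline\s$. In particular, $\overline\s$ is semisimple.
\end{proposition}

\begin{proof}
Assume (b$'$) first. The algebra $[\h,\h]$ lies in $\prod_j\mathfrak{sl}(\overline V_j)$ and surjects onto each factor. Suppose that its image in a product of two factors were the graph of an isomorphism. The two representations would then be isomorphic for $[\h,\h]$. They have the same trace, so they would be isomorphic for $\h$, contrary to Lemma \ref{irreducible}. By Goursat's lemma, $[\h,\h]=\prod_j\mathfrak{sl}(\overline V_j)$. The same argument for the $G_i$ gives $\s=\prod_j\mathfrak{sl}(V_j\otimes\Omega)$, as required.

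Now assume (b), and write $\gamma=(\gamma_i)$. The tori generated by the $\gamma_i$ determine a maximal torus $T$ of $S$, with root system $\Phi$. Every root is a difference of two weights of some $V_j$. So, if $\chi\ne0$ lies in the root lattice, then $\chi(\gamma)$ is a ratio of two distinct monomials of bounded degree in the eigenvalues of $\gamma$. Their difference divides $(\delta_i(\gamma_i))$, which is a unit of $\OO$. Hence
\begin{equation}\label{eq:generic}
\overline{\chi(\gamma)}\ne1\qquad\text{for all non-zero }\chi\in\Z\Phi .
\end{equation}
Likewise, distinct eigenvalues of $\gamma$ have distinct reductions. Each $V_j$ is therefore the direct sum over $\OO$ of the eigenspaces of $\gamma$, and these are its weight spaces for $T$.

Let $Z$ be the torus of matrices that act by a scalar on each $V_j^{\oplus m_j}$. Then $\Gamma\subseteq(SZ)(\Omega)$, and $TZ$ is diagonal in a suitable basis of $\OO^n$. For $\alpha\in\Phi$, let $X_\alpha$ generate the intersection of the root space $\s_\alpha$ with $M_n(\OO)$.

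Let $G'$ be the Zariski closure of the reduction of $(SZ)(\Omega)\cap\GL_n(\OO)$. Any $\dim(SZ)+1$ coordinate functions satisfy a polynomial relation on $SZ$, and this relation can be scaled to have non-zero reduction. Hence $\dim G'\le\dim(SZ)$. On the other hand, $G'$ contains the groups $\exp(k\overline X_\alpha)$. It also contains the reduction of $TZ$, which is a torus of the same dimension, with Lie algebra $\mathfrak t$, say. By \eqref{eq:generic}, $\Ad\overline\gamma$ has pairwise distinct eigenvalues on $\mathfrak t$ and the lines $k\overline X_\alpha$. Comparing dimensions, we get $\Lie G'=\mathfrak t\oplus\bigoplus_{\alpha\in\Phi}k\overline X_\alpha$. Since $\h\subseteq\Lie G'$ is stable under $\Ad\overline\gamma$, there is a subset $\Psi\subseteq\Phi$ such that
\[
\h=(\h\cap\mathfrak t)\oplus\bigoplus_{\alpha\in\Psi}k\overline X_\alpha .
\]

We claim that $\Psi$ is symmetric and closed. As $H^\circ$ is reductive, the trace form is non-degenerate on $\h$. So if $\alpha\in\Psi$, then $-\alpha\in\Psi$ and $\tr(X_\alpha X_{-\alpha})$ is a unit. In an $\mathfrak{sl}_2$-triple the corresponding trace is a positive rational number, hence also a unit. After multiplying $X_{-\alpha}$ by a unit, we may therefore assume that $(X_\alpha,\alpha^\vee,X_{-\alpha})$ is such a triple. If $\beta\in\Psi$ and $\alpha+\beta\in\Phi$, then $[X_{-\alpha},[X_\alpha,X_\beta]]$ is a non-zero integer multiple of $X_\beta$. Thus $[\overline X_\alpha,\overline X_\beta]\ne0$ and $\alpha+\beta\in\Psi$. This proves the claim, which implies $\Psi=\Phi\cap\Z\Psi$.

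The sum of the weight spaces of $\overline V_j$ whose weights lie in a given class modulo $\Z\Psi$ is stable under $\h$. By Lemma \ref{irreducible}, all the weights of $V_j$ lie in a single class. Hence $\Phi\subseteq\Z\Psi$, and so $\Psi=\Phi$. It follows that $[\h,\h]$ is spanned by the $\overline X_\alpha$ and the coroots. These also span $\overline\s$.
\end{proof}

\subsection{From Zariski density to openness}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $\Delta_i=\Gamma_i\cap S_i(\Z_{\ell_i})$, and let $\Lambda_i\subseteq\s_i^0$ and $\Delta_i^+$ be as in Lemma \ref{logs}. Let $\mathfrak u\subseteq\overline\s$ be the $k$-span of the reduction of the ultraproduct of the $\Lambda_i$. It is stable under $H$, so it is an ideal of $\overline\s$ by Proposition \ref{derived}.

By \eqref{eq:Ad}, the group $\Delta_i^+$ acts trivially on $\s_i^0/[\Lambda_i,\s_i^0]$. Lemma \ref{logs}(2) then shows that $[x^e,y^e]$ acts trivially on $\overline\s/\mathfrak u$ for all $x,y$ in the commutator subgroup of $\Gamma$. By Zariski density, the same is true for all $x,y\in[H^\circ,H^\circ]$. The $e$-th powers are dense in this group, so its image in $\operatorname{Aut}(\overline\s/\mathfrak u)$ is commutative. That image is the adjoint group of the semisimple algebra $\overline\s/\mathfrak u$. Hence $\mathfrak u=\overline\s$.

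This says that the indices $[\s_i^0:\Lambda_i]$ are finite and define a unit of $\OO$. So there is $\kappa$, independent of $i$, such that
\[
\Lambda_i\supseteq\ell_i^{\kappa\,v(D_i)}\s_i^0 .
\]
We now drop the subscript $i$. If $\ell\mid D$, Lemma \ref{logs}(1) gives $\Gamma\supseteq S(\ell^{(2\kappa+2)v(D)})$. This contradicts the choice of $\Gamma$ once $i\ge2\kappa+2$.

Suppose that $\ell\nmid D$. Then $\ell>i$ and $\Lambda=\s^0$, so $\Delta\supseteq S(\ell)$. It remains to count points modulo $\ell$, as in the work of Nori \cite{Nor87}. Let $s=\dim S$, which we may assume to be positive. The reduction of $S(\Z_\ell)$ has at most $\deg(S)\,\ell^s$ elements. Choose small elements of $\Delta$ whose logarithms reduce to a basis $Y_1,\dots,Y_s$ of $\s^0/\ell\s^0$. The map
\[
\F_\ell^s\to\GL_n(\F_\ell),\qquad(t_1,\dots,t_s)\mapsto\exp(t_1Y_1)\cdots\exp(t_sY_s)
\]
takes values in the reduction of $\Delta$. It is polynomial of degree at most $ns$, and its differential at $0$ is injective. Some $s$ of its coordinates thus have a non-zero Jacobian determinant, of degree at most $ns^2$. For $\ell\ge2ns^2$, this determinant is non-zero at $\ell^s/2$ points at least. By B\'ezout's theorem, each fibre contains at most $(ns)^s$ such points. Therefore $[S(\Z_\ell):\Delta]\le2\deg(S)(ns)^s$. This is bounded independently of $i$, which is again a contradiction.
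\end{proof}

\section{An upper bound on the least generic prime}\label{sec:least}

\begin{lemma}\label{chebotarev}
Let $L/K$ be a Galois extension of number fields, let $\sigma\in\Gal(L/K)$, and let $\mathfrak n$ be a non-zero ideal of $\OO_K$ divisible by the ramified primes. There is a prime $\q\nmid\mathfrak n$ with Frobenius conjugate to $\sigma$ and
\[
\Nm\q\ll\bigl(\log|d_L|+[L:\Q]\log(2\Nm\mathfrak n)\bigr)^{32},
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Let $E$ be the fixed field of $\sigma$. Fix a smooth function $\phi\ge0$ supported in $[1,2]$ with integral $1$. Let $\chi$ be a character of $\Gal(L/E)$, of conductor $\mathfrak f_\chi$. The explicit formula \cite[\S5.5]{IK04} and Theorem \ref{QRH} give, for $x\ge2$,
\[
\sum_{\mathfrak a\subseteq\OO_E}\Lambda(\mathfrak a)\chi(\mathfrak a)\,\phi\Bigl(\frac{\Nm\mathfrak a}x\Bigr)=\mathbf 1_{\chi=1}\,x+O\Bigl(x^{31/32}\bigl(\log(|d_E|\Nm\mathfrak f_\chi)+[E:\Q]\bigr)\Bigr),
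\]
where $\Lambda$ is the von Mangoldt function. Multiply by $\overline{\chi(\sigma)}$ and sum over $\chi$. By the conductor-discriminant formula, the result is $x+O(x^{31/32}(\log|d_L|+[L:\Q]))$. Ideals whose norm is not prime contribute $O([L:\Q]\sqrt x)$, and primes dividing $\mathfrak n$ contribute $O([L:\Q]\log\Nm\mathfrak n)$. For $x$ of the stated size there is thus a prime of $E$ of degree one and norm at most $2x$, not dividing $\mathfrak n$, with Frobenius $\sigma$. We let $\q$ be the prime of $K$ below it.
\end{proof}

The next argument adapts one of Serre \cite[\S8]{Ser81}.

\begin{proposition}\label{least}
Let $A$ and $N$ be as in Theorem \ref{conductor}, and let $p$ be a prime. There is a generic prime $\q\nmid p$ with $\Nm\q\ll_{g,d}(\log Np)^{33}$.
\end{proposition}

\begin{proof}
Let $\q\nmid p$ be a generic prime of least norm. By Lemma \ref{frobenius}(3), there is a prime $\ell\ll_g\log(2\Nm\q)$ that does not divide $\delta_{J_0}(\gamma_\q)\Nm\q$. The field $L=K(A[\ell])$ has degree at most $d\ell^{n^2}$, and $\log|d_L|\ll_{g,d}\ell^{n^2}\log(N\ell)$ by \cite[\S1]{Ser81}. Lemma \ref{chebotarev} provides a prime $\q'\nmid N\ell p$ with the same Frobenius class in $L/K$ as $\q$, and with
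\[
\Nm\q'\ll_{g,d}\bigl(\ell^{n^2}\log(N\ell p)\bigr)^{32}.
\]

Order the eigenvalues $a_j$ of $\gamma_\q$ and $a'_j$ of $\gamma_{\q'}$ so that $a_j\equiv a_j'$ modulo a prime above $\ell$. Suppose that $a'^{\,m}=a'^{\,m'}$ with $m,m'\in\{0,\dots,J_0\}^n$. Then $a^m\equiv a^{m'}$, and so $a^m=a^{m'}$ by the choice of $\ell$. Lemma \ref{frobenius}(2) now gives $r(\q')\ge r(\q)$, so $\q'$ is generic. By minimality,
\[
\Nm\q\le\Nm\q'\ll_{g,d}(\log 2\Nm\q)^{32(n^2+1)}(\log Np)^{32},
\]
and the proposition follows.
\end{proof}

\section{Conclusion of the proofs}\label{sec:conclusion}

Let $J$ be the integer of Theorem \ref{groups} for $n=2g$, and put
\[
D_1=J!\cdot D_0\bigl(g,\,15^{n^2}Jd\bigr).
\]
Let $\Gamma'_\ell\subseteq\Gamma_\ell$ be the image of $\Gal(\overline K/K(A[15]))$. Its Zariski closure is $G_\ell^\circ$, whose derived group we call $S_\ell$. By Corollary \ref{orders}, $\Gamma_\ell'$ satisfies hypothesis (a) of Theorem \ref{groups} for every multiple $D$ of $D_1$. The group $G_\ell$ has at most $15^{n^2}$ components, so Proposition \ref{torus}, applied over $K(A[15])$, gives
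\begin{equation}\label{eq:reduce}
I_\ell(A)\ll_{g,d}[S_\ell(\Z_\ell):\Gamma'_\ell\cap S_\ell(\Z_\ell)].
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Set $D=D_1\,|\delta_J(\gamma_\q)|$. By Lemma \ref{frobenius}, we have $D\le C\cdot\Nm\q^{\,c}$, and $\gamma_\q$ satisfies hypothesis (b) for every $\ell\nmid\Nm\q$. Theorem \ref{groups} bounds the right-hand side of \eqref{eq:reduce} by $J\ell^{n^2Jv_\ell(D)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rm}]
By Faltings's theorems, the irreducible constituents of $V_\ell A\otimes\overline\Q_\ell$ under $\Gamma'_\ell$ have dimension $2$. A polarisation induces an invariant alternating form with values in $\overline\Q_\ell(1)$ on each of them, so each has cyclotomic determinant. Thus (b$'$) holds. We apply Theorem \ref{groups} with $D=D_1$ and conclude by \eqref{eq:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symplectic}]
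The group $G_\ell^\circ\subseteq\GSp_n$ is reductive of maximal rank, so its roots form a closed symmetric subsystem. It acts absolutely irreducibly, so these roots span the whole root lattice. Hence $G_\ell=\GSp_n$ and $S_\ell=\Sp_n$.

Let $D$ be as in the proof of Theorem \ref{main}. If $\ell\nmid D\cdot\Nm\q$, then $\Gamma_\ell\cap\Sp_n(\Z_\ell)$ has index at most $J<\ell$ in $\Sp_n(\Z_\ell)$. It thus contains every pro-$\ell$ subgroup, and these generate $\Sp_n(\Z_\ell)$. This proves (1).

For (2), set $D=D_1\,|\delta_J(\gamma_{\q_1})\delta_J(\gamma_{\q_2})|$, so that Theorem \ref{groups} applies to every $\ell$. Let $\Theta$ be the intersection of the adelic image with $\Sp_n(\widehat\Z)$. The image of the cyclotomic character has index at most $d$ in $\widehat\Z^\times$. It therefore suffices to bound $[\Sp_n(\widehat\Z):\Theta]$ by a power of $D$.

The projection $\Theta_\ell$ contains the closed commutator subgroup of $\Gamma_\ell$. For $\ell\nmid D$ this gives $\Theta_\ell=\Sp_n(\Z_\ell)$. For $\ell\mid D$, put $a=Jv_\ell(D)\ge4$. The brackets in $\mathfrak{sp}_n(\Z_\ell)$ span a lattice containing $2\,\mathfrak{sp}_n(\Z_\ell)$. Hence the logarithms of commutators of elements of $\Sp_n(\ell^a)$ span a lattice containing $\ell^{2a+1}\mathfrak{sp}_n(\Z_\ell)$. By Lemma \ref{logs}(1), $\Theta_\ell\supseteq\Sp_n(\ell^{8a})$.

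Write $\Sp_n(\widehat\Z)=P\times P'$, where $P$ is the product of the factors with $\ell\mid D$. The simple groups $\operatorname{PSp}_n(\F_\ell)$ for $\ell\nmid D$ are pairwise non-isomorphic, so $\Theta$ surjects onto $P'$ by Goursat's lemma.

Let $\Theta_P$ be the image of $\Theta$ in $P$, and let $e=\#\Sp_n(\Z/D\Z)\le D^{n^2}$. For $x\in\Theta_P$, the element $x^e$ lies in a product of pro-$\ell$ groups for distinct primes $\ell$. Each of its components therefore lies in $\Theta_P$. It follows that $\Theta_P$ contains all elements of $P$ congruent to $1$ modulo $eD^{8J}$.

Finally, by Goursat's lemma, the index of $\Theta$ in $\Theta_P\times P'$ is the order of a common quotient $Q$ of $\Theta_P$ and $P'$. For $\ell\nmid D$, the Sylow $\ell$-subgroups of $\Theta_P$, and so those of $Q$, have order dividing $e$. Hence $P'\to Q$ kills the factors with $\ell\nmid e$, and it kills $\Sp_n(\ell^{v_\ell(e)+1})$ in the others. Thus $\#Q\le e^{2n^2}$, and
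\[
[\Sp_n(\widehat\Z):\Theta]\le(eD^{8J})^{n^2}e^{2n^2}\le D^{\,c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{conductor}]
Apply Proposition \ref{least} with $p=2$ to obtain a generic prime $\q_1$. Apply it again, with $p$ the residue characteristic of $\q_1$, to obtain a generic prime $\q_2$. Both have norm $\ll_{g,d}(\log N)^{33}$, and every $\ell$ is prime to one of them. The two assertions follow from Theorem \ref{main} and Theorem \ref{symplectic}(2).
\end{proof}

\begin{remark}\label{obstruction}
The auxiliary prime is used only in Proposition \ref{derived}. Without it, Lemma \ref{irreducible} still shows that $H^\circ$ is reductive with the expected commutant, but its rank could be too small. For $g=3$, for instance, our argument does not exclude that the mod-$\ell$ image lies in $\GL_2\otimes\operatorname{SO}_3\subseteq\GSp_6$. This group fixes no additional lattices in any power of the Tate module, so it produces no new rational points to which Proposition \ref{points} could be applied. Theorem \ref{main} shows that, if this happens for large $\ell$, then no prime of norm less than a fixed power of $\ell$ is generic for $A$.
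\end{remark}

\end{document}
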